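\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage[authoryear]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{lemma}{\textsc{Lemma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title{When Is Equilibrium Learning Vertical?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer chooses what to learn about several goods while a monopolist chooses her menu. Pernoud and Yang show that, with one linear signal and elliptical values sharing a common correlation, every pure-strategy equilibrium has vertical learning and is outcome-equivalent to nested bundling. We prove this for every covariance matrix. With any number of signals, non-additive values, and any costs below mean values, the buyer must observe a signal that covaries strictly positively with every product. The restriction to pure strategies cannot be removed: mixed equilibria always exist in their model, and for every negative correlation there are variances at which all of them have horizontal learning with probability one.
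\end{abstract}

\section{Introduction}

A consumer who meets a new product line can investigate only some of its features. Which ones deserve attention depends on how the products are packaged, and the best packaging depends on what consumers know. \citet{PY}, henceforth PY, model this interaction as a simultaneous-move game. They show that in equilibrium the buyer's posterior values for all goods move together (\term{vertical learning}) and the seller in effect offers a chain of bundles (\term{nested bundling}). Their theorem assumes a single linear signal, additive values that always exceed costs, an elliptical prior, and the same correlation between every pair of goods. It concerns pure-strategy equilibria. Which of these restrictions does the prediction need?

We show that most of them can be dropped. Theorem~\ref{thm:main} establishes vertical learning for any covariance matrix, any number of linear signals, non-additive values, and any costs below mean values. It does so in a strict form: no product's posterior value can stay constant. Theorem~\ref{thm:nested} recovers nested bundling for one signal and additive values, and gives a formula for the buyer's learning weights. Under PY's remaining assumptions, these weights are positive and increase with a good's tier, whatever the correlations.

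One would like the same conclusion for mixed equilibria, since pure ones need not exist. Theorem~\ref{thm:mixed} shows that this is false. In PY's own model a mixed equilibrium always exists, but for every negative correlation there are variances at which the buyer learns horizontally with probability one in every such equilibrium. We also show that the cost condition is sharp, and that ellipticity can be perturbed but not discarded.

\paragraph{Illustrative Example.} Three goods have equal means and unit variances, with correlations $\rho_{12}=0$, $\rho_{13}=1/2$ and $\rho_{23}=-1/4$. Suppose the buyer learns $v_3$. His posterior means then move in the direction $(1/2,-1/4,1)$, so learning is horizontal. The lottery $x^*$ that delivers good 2 for sure and good 1 with probability $1/2$ is worth the same to all types. By PY's Lemma~6, the seller's best response sells $x^*$ at this value to the lowest types, $\{1,2\}$ to the middle types, and $\{1,2,3\}$ to the rest.

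PY's dominance arguments require the buyer to put no weight on goods 1 and 2. Under a common correlation this yields a contradiction. Here it does not, because the buyer already puts no weight on them.

Nevertheless he has a profitable deviation. Tilt the signal to $v_3+\eps(v_1/2+v_2)$, standardize it, and keep the purchase cutoffs fixed. After a low realization he can follow one of two plans: buy $x^*$, or leave. Each plan gives a payoff that is smooth in $\eps$, and the two payoffs agree at $\eps=0$. Their slopes differ, because the tilted signal is correlated with the value of $x^*$. At least one slope is therefore nonzero, and a small tilt in the right direction pays. \qed

\medskip
The general proof has the same two parts. The seller always leaves a positive mass of types with zero surplus, and if some profitable lottery is worth the same to all types, she sells these types something. An optimal learner is almost never indifferent between such a purchase and leaving. Neither part requires solving for the optimal mechanism, so the argument applies to multidimensional types.

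\subsection{Related Literature}

The closest work is PY, whose game and terminology we adopt. Our Theorems~\ref{thm:main} and~\ref{thm:nested} contain their Theorem~1. They also contain PY's extension to production costs (Proposition~8) and the vertical-learning part of their extension to non-additive values (Proposition~7), both of which assume two uncorrelated goods. Two ingredients of our proof come from PY. One is the linear program for the best lottery that all types value equally, which they take from \citet{FII}, together with its dual multiplier. The other is the observation that the buyer can treat this lottery either as a purchase or as his outside option. We replace their saddle-point characterization of mechanisms by a price perturbation, and their Blackwell comparisons by a first-order condition.

The uniform price increase in Lemma~\ref{lem:seller} is the device behind the exclusion theorem of \citet{Armstrong}; see also \citet{FKM}, \citet{BBBK} and \citet{CG}. Here types lie in a subspace, utility need not be monotone along it, and the worst-off types may be interior. We handle this by pairing the price increase with a fallback lottery. The principle behind Lemma~\ref{lem:buyer}, that information has first-order value to an undecided agent, appears in \citet{DG}. Our analysis of mixed equilibria uses known facts about the existence and continuity of optimal revenue \citep{HR,HN25,HN26}, which we reprove in the form needed.

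\citet{RRS} study simultaneous learning and pricing with one good. \citet{DR} study several goods when the buyer commits to his information.

\paragraph{Overview.} Section~\ref{sec:model} sets up the game and Section~\ref{sec:main} states the results. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:discuss} examines the remaining assumptions, and Section~\ref{sec:conclude} concludes. The other proofs are in the Appendix.

\section{Model}\label{sec:model}

A seller (she) faces a buyer (he). Both are risk neutral, with utility quasilinear in money. The buyer's \term{values} are
\[v=\mu+Tw\in\R^K,\qquad K\ge2,\]
where $T$ is the symmetric square root of an arbitrary positive definite matrix $\Sigma$. The vector $w$ has identity covariance and density $g(|w|)$, where $g$ is continuous almost everywhere and $g(t)\le C(1+t)^{-K-3}$ for some $C$. This covers Gaussian priors and all the priors in PY. We write $\sigma_k$ and $\rho_{kl}$ for the standard deviations and correlations of $v$.

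\paragraph{Products and menus.} There are $n$ mutually exclusive \term{products}. Product $j$ is worth $y_j\cdot v$ to the buyer, where $y_j\in\R^K$, and costs the seller $c_j\ge0$. A lottery is an element of $X=\{x\in\R^n_+:\sum_jx_j\le1\}$. Put
\[y(x)=\sum_jx_jy_j,\qquad c(x)=\sum_jx_jc_j,\qquad S(x)=\mu\cdot y(x)-c(x),\]
so that $S(x)$ is the ex ante surplus from $x$.

In the \term{additive case} the products are the nonempty bundles $B$ of $K$ goods, with $y_B$ the indicator vector of $B$ and $c_B=\sum_{k\in B}c_k$. Non-additive values are covered by other choices of the $y_j$. For instance, each bundle may have its own coordinate of $v$.

A \term{menu} is a closed set $M\subset X\times\R$ of lotteries and prices that contains $(0,0)$ and has prices bounded below. A buyer with posterior mean $\theta$, his \term{type}, obtains
\[U(\theta)=\max_{(x,p)\in M}\{\theta\cdot y(x)-p\}.\]
As in PY, ties are resolved in the seller's favor.

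\paragraph{Signals and types.} Fix $d\ge1$. The buyer picks a matrix $A$ of rank $r\le d$ and observes $A^\top v$. Let $Q$ be a $K\times r$ matrix whose orthonormal columns span the range of $TA$. The signal is equivalent to $z=Q^\top w$, and reflection symmetry gives $\E[w\mid z]=Qz$. Hence
\[\theta=\mu+Dz,\qquad D=TQ.\]
Let $L$ be the range of $D$, which is also the range of $\Sigma A$. Its elements are the vectors $\operatorname{Cov}(v,s)$, where $s$ runs over the linear combinations of the buyer's signals.

If $1\le r<K$, then $z$ has density $f(z)=\int_{\R^{K-r}}g\big(\sqrt{|z|^2+|z'|^2}\big)\,dz'$. By dominated convergence and the bound on $g$,
\begin{equation}\label{eq:density}
f\text{ is continuous on }\R^r\quad\text{and}\quad f(z)\le C'(1+|z|)^{-r-3}.
\end{equation}
When $r=1$ we write the signal as $s=\alpha\cdot(v-\mu)$, scaled to have unit variance, and call $\alpha$ the \term{learning weights}. Then $\theta=\mu+\beta s$ with $\beta=\Sigma\alpha$. The distribution function $F$ of $s$ does not depend on $\alpha$. We denote the interior of its support by $(-R,R)$ when $g$ is nonincreasing, allowing $R=\infty$.

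\paragraph{Solution concept.} The signal and the menu are chosen simultaneously. The buyer then sees the menu and the signal realization and picks an option. An \term{equilibrium} is a Nash equilibrium in pure strategies. In a \term{mixed equilibrium} either player may randomize. Two equilibria are \term{outcome-equivalent} if they have the same type distribution and almost every type receives the same allocation at the same price.

The \term{baseline model} is the additive case with $d=1$, zero costs, $v\ge0$, and $g$ nonincreasing with bounded support. It is PY's model without the common-correlation assumption.

\section{Main Results}\label{sec:main}

\paragraph{Classifying Learning.} In the additive case with one signal, learning is \term{horizontal} if $\beta$ has both a strictly positive and a strictly negative entry, and \term{vertical} otherwise. With two or more independent signals, types are never totally ordered, so the relevant question is whether the buyer observes a vertical signal among others. We call learning \term{strictly vertical} if some $\beta\in L$ satisfies $\beta\cdot y_j>0$ for every product $j$. With one signal and additive values, this means that all posterior means are strictly increasing in $s$, after a change of its sign if necessary.

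\begin{theorem}\label{thm:main}
In every equilibrium there is $\beta\in L$ such that
\begin{equation}\label{eq:main}
\beta\cdot y_j\ \ge\ \mu\cdot y_j-c_j\qquad\text{for every product }j.
\end{equation}
In particular, if each product's mean value exceeds its cost, then every equilibrium has strictly vertical learning.
\end{theorem}

A buyer with several signals may thus compare products, but he must also learn a factor common to all of them.\footnote{Equilibria with $1<r<K$ do occur. Modify the baseline model by taking $K=3$ and $d=2$, with a prior symmetric in goods 1 and 2. If the buyer learns $(v_1+v_2,v_3)$, then $\theta_1=\theta_2$, so some optimal menu allocates these two goods with equal probability in every option. Against that menu the signal is as good as full information.}

\paragraph{Nested Bundling and Learning Weights.} A \term{nested bundling equilibrium} is one whose menu consists of deterministic bundles ordered by inclusion. A good's \term{tier} is the rank of the smallest bundle containing it.

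\begin{theorem}\label{thm:nested}
Consider the additive case with $d=1$, $g$ nonincreasing, and $c_k<\mu_k$ for all $k$. Suppose that either
\emph{(a)} $v_k\ge c_k$ almost surely for all $k$, or
\emph{(b)} the density of $v$ is log-concave.
In any equilibrium, orient $s$ so that all $\beta_k>0$. Then:
\begin{enumerate}
\item[(i)] Almost surely, the buyer receives good $k$ if and only if $s>s_k$, where $s_k$ is the unique maximizer of $t\mapsto(\mu_k-c_k+\beta_kt)(1-F(t))$. The equilibrium is outcome-equivalent to a nested bundling equilibrium.
\item[(ii)] There is $\kappa>0$ such that $\alpha_k=\kappa\,\E[s\,\one\{s>s_k\}]$ for all $k$. The weights are therefore strictly positive and constant within a tier. Under \emph{(a)} they are strictly increasing across tiers.
\end{enumerate}
\end{theorem}

The baseline model falls under (a). PY's Proposition~1 orders the weights when values are uncorrelated, after rescaling them by $\sigma_k^2/\mu_k$. Part (ii) orders the weights themselves, for every $\Sigma$.

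\paragraph{Mixed Strategies.} PY obtain a pure equilibrium under sufficient conditions such as exchangeability or high correlation. The next result shows what can happen outside these conditions.

\begin{theorem}\label{thm:mixed}
In the baseline model a mixed equilibrium always exists. Moreover, fix $\mu$ and the law of $w$, and suppose that either
\begin{enumerate}
\item[(i)] $\sigma_1$ and a correlation matrix with $\rho_{12}<0$ are fixed, and $\sigma_2,\dots,\sigma_K$ are small enough; or
\item[(ii)] $K=2$, $\sigma_1\ne\sigma_2$ are fixed, and $\rho_{12}$ is close enough to $-1$.
\end{enumerate}
Then there is no pure equilibrium, and in every mixed equilibrium learning is horizontal with probability one.
\end{theorem}

Case (i) includes PY's model with any negative common correlation. In both cases nearly all the uncertainty lies along one direction, and the signals that come close to revealing it are horizontal. The seller's optimal menu makes this direction worth learning. The buyer therefore learns horizontally, and by Theorem~\ref{thm:main} he cannot do so with a single deterministic choice of signal.

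\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Two cases are immediate. If $r=K$, then $\beta=\mu$ satisfies \eqref{eq:main}. If $r=0$, then \eqref{eq:main} says that no product has positive ex ante surplus. Were this false, the seller would extract the maximal surplus by selling a lottery $x$ with $S(x)>0$ at price $\mu\cdot y(x)$, leaving the buyer nothing. Since $y(x)\neq0$, he would gain by learning $y(x)\cdot v$. From now on, $1\le r<K$.

\subsection{Optimal Mechanisms}

A lottery $x$ has \term{zero dispersion} if $D^\top y(x)=0$, so that every type values it at $\mu\cdot y(x)$. Let $x^*$ solve
\[S^*=\max\{S(x):x\in X,\ D^\top y(x)=0\}.\]
Since $x=0$ is feasible, $S^*\ge0$. Linear programming duality gives $\lambda\in\R^r$ with
\begin{equation}\label{eq:dual}
S(x)\le S^*+\lambda\cdot D^\top y(x)\qquad\text{for all }x\in X.
\end{equation}
It suffices to prove that $S^*=0$ in equilibrium, because \eqref{eq:dual} then gives \eqref{eq:main} with $\beta=D\lambda$.

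Given a menu, let $(x(z),p(z))$ be the option chosen by type $\mu+Dz$, and let $\pi(z)=p(z)-c(x(z))$ be the profit from that type. The function $u(z)=U(\mu+Dz)$ is nonnegative, convex and Lipschitz. Wherever it is differentiable, hence almost everywhere,
\begin{equation}\label{eq:envelope}
\nabla u(z)=D^\top y(x(z)).
\end{equation}
At these points \eqref{eq:dual} and $u\ge0$ give
\begin{equation}\label{eq:profit}
\pi(z)=S(x(z))+z\cdot\nabla u(z)-u(z)\le S^*+(z+\lambda)\cdot\nabla u(z).
\end{equation}

\begin{lemma}\label{lem:seller}
Suppose the density of $z$ satisfies \eqref{eq:density}. Under every optimal menu, $\Pr(u=0)>0$, and $\pi\ge S^*$ almost surely on $\{u=0\}$.
\end{lemma}

\begin{proof}
The option $(x^*,\mu\cdot y(x^*))$ gives every type zero utility. Adding it to a menu lowers the profit from no type, and makes the profit from each type with $u=0$ at least $S^*$. This proves the second claim.

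For the first, suppose that $\Pr(u=0)=0$. Raise every price by $\eps>0$, and add the options $(0,0)$ and $(x^*,\mu\cdot y(x^*))$. A type with $u\ge\eps$ still finds his old lottery optimal, so he yields at least $\pi+\eps$. A type with $u<\eps$ now has zero utility, so he yields at least $S^*$. Define
\[\phi_\eps=(1-u/\eps)_+,\qquad h(z)=(z+\lambda)f(z).\]
Almost everywhere, $\nabla\phi_\eps=-\eps^{-1}\one\{u<\eps\}\nabla u$. By \eqref{eq:profit}, expected profit rises by at least
\begin{equation}\label{eq:gain}
\eps\Big[\Pr(u\ge\eps)+\int_{\R^r}h\cdot\nabla\phi_\eps\,dz\Big].
\end{equation}
The probability tends to one as $\eps\downarrow0$. We show that the integral tends to zero, which contradicts optimality.

Fix a coordinate $k$ and a line $\ell$ parallel to the $k$th axis. Since $u$ is convex, $\phi_\eps$ is quasiconcave on $\ell$ with values in $[0,1]$. Therefore
\begin{equation}\label{eq:variation}
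\int_\ell|\partial_k\phi_\eps|\le2.
\end{equation}
Let $\Omega=\ell\cap\{f>0\}$, an open subset of $\ell$. By Fubini's theorem, for almost every $\ell$ we have $u>0$, and hence $\phi_\eps\to0$, almost everywhere on $\Omega$. Fix such a line. On it, $h_k$ is continuous and vanishes off $\Omega$ and at infinity. So for each $\delta>0$ there is a $C^1$ function $\tilde h$, compactly supported in $\Omega$, with $\sup_\ell|h_k-\tilde h|\le\delta$. By \eqref{eq:variation} and integration by parts,
\[\Big|\int_\ell h_k\,\partial_k\phi_\eps\Big|\le2\delta+\int_\Omega|\tilde h'|\,\phi_\eps\ \longrightarrow\ 2\delta .\]
Thus $\int_\ell h_k\partial_k\phi_\eps\to0$ for almost every $\ell$. By \eqref{eq:variation} and \eqref{eq:density}, these line integrals are bounded by
\[2\sup_\ell|h_k|\le C''\big(1+\operatorname{dist}(0,\ell)\big)^{-r-2},\]
which is integrable over the $(r-1)$-dimensional family of lines. Dominated convergence and summation over $k$ show that the integral in \eqref{eq:gain} tends to zero.
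\end{proof}

\subsection{Optimal Learning}

A \term{purchase rule} is a measurable function $\xi$ of the type such that, for each type, $\xi=y(x)$ for some option $(x,p)$ that is optimal for him. It need not resolve ties in the seller's favor.

\begin{lemma}\label{lem:buyer}
Suppose the buyer's signal is a best response to the menu.
\begin{enumerate}
\item[(i)] For every purchase rule $\xi$, the matrix $\Sigma\,\E[\xi(\theta-\mu)^\top]$ is symmetric.
\item[(ii)] For any two purchase rules $\xi,\xi'$, the vectors $\Sigma(\xi-\xi')$ and $\theta-\mu$ are linearly dependent almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\mu+TZ$ with $Z=Qz$. For any orthogonal matrix $O$, the signal $(OQ)^\top w$ is feasible. Since $O^\top w$ has the law of $w$, the resulting type has the law of $\mu+TOZ$. An option chosen by $\theta$ is available to every type $\theta'$, so $U(\theta')\ge U(\theta)+\xi\cdot(\theta'-\theta)$. Optimality of the signal gives
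\[0\ge\E\,U(\mu+TOZ)-\E\,U(\mu+TZ)\ge\E\big[T\xi\cdot(O-I)Z\big].\]
Take $O=e^{tN}$ with $N$ skew-symmetric, divide by $t$, and let $t\to0$ from both sides. This yields $\E[T\xi\cdot NZ]=0$ for every skew-symmetric $N$, so $\E[T\xi Z^\top]$ is symmetric. Multiplying on both sides by $T$ proves (i).

For any measurable set $E$ of types, $\one_E\,\xi+\one_{E^c}\,\xi'$ is a purchase rule. Apply (i) to it and to $\xi'$, and subtract. The matrix $\E[\one_E\,\Sigma(\xi-\xi')(\theta-\mu)^\top]$ is then symmetric for every $E$. Hence $\Sigma(\xi-\xi')(\theta-\mu)^\top$ is symmetric almost surely. A matrix $ab^\top$ is symmetric only if $a$ and $b$ are linearly dependent.
\end{proof}

\subsection{Completion of the Proof}

Fix an equilibrium and let $\xi=y(x(z))$. Types with $u=0$ are willing to leave, so $\xi'=\xi\,\one\{u>0\}$ is also a purchase rule. Almost every $z$ with $u(z)=0$ has the following two properties.

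First, $z$ minimizes $u$ and $u$ is differentiable there, so $D^\top\xi=0$ by \eqref{eq:envelope}. Second, $Dz\ne0$, so Lemma~\ref{lem:buyer}(ii) gives $\Sigma\xi=tDz$ for some scalar $t$. Together they imply
\[\xi^\top\Sigma\xi=t\,z\cdot D^\top\xi=0 .\]
Thus $\xi=0$. Such a type pays $\theta\cdot\xi-u(z)=0$, so $\pi(z)\le0$. By Lemma~\ref{lem:seller}, these types have positive probability and satisfy $\pi\ge S^*$. Therefore $S^*=0$, and \eqref{eq:main} follows from \eqref{eq:dual}. \qed

\section{Discussions}\label{sec:discuss}

\subsection{Noisy, Nonlinear and Costly Signals}

Let the buyer choose from an arbitrary family of experiments about $w$, each with a cost. Call this technology \term{isotropic} if, for every orthogonal $O$, running a feasible experiment on $O^\top w$ in place of $w$ is feasible at the same cost.

\begin{proposition}\label{prop:isotropic}
Under an isotropic technology, consider an equilibrium with type $\mu+Dz$, where $D$ has full column rank $r\ge1$ and the density of $z$ satisfies \eqref{eq:density}. Then \eqref{eq:main} holds for some $\beta$ in the range of $D$.
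\end{proposition}

\begin{proof}
If an experiment induces the type $\mu+TZ$, running it on $O^\top w$ induces a type with the law of $\mu+TOZ$. This is the only property of the technology used in Lemma~\ref{lem:buyer}. The rest of the proof of Theorem~\ref{thm:main} uses only \eqref{eq:density}.
\end{proof}

For example, let the prior be Gaussian, and let the buyer choose any number of linear signals with Gaussian noise at a cost that depends on mutual information. The proposition then covers every equilibrium in which he learns something.

\subsection{Beyond Elliptical Distributions}

Because Theorem~\ref{thm:main} gives strict inequalities, its conclusion survives small changes of the prior. It does not hold for all priors. In the next result, only the prior of the baseline model is changed.

\begin{proposition}\label{prop:prior}
\emph{(i)} Fix a baseline prior, a compact convex set $\Theta\subset\R^K_+$ containing its support, and $\eta>0$. There is $\delta>0$ such that, for every prior on $\Theta$ within total variation distance $\delta$ of it, every equilibrium satisfies $\operatorname{Corr}(\theta_k,\theta_l)>1-\eta$ for all $k,l$.

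\emph{(ii)} There is a compactly supported prior on $\R^3_+$, with a density, for which some equilibrium has $\operatorname{Corr}(\theta_2,\theta_3)=-1$.
\end{proposition}

\subsection{Production Costs}

Theorem~\ref{thm:main} yields vertical learning when mean values strictly exceed costs. A weak inequality is not enough.

\begin{proposition}\label{prop:cost}
Consider the additive case with two goods, one signal, Gaussian values with unit variances, and $c_k=\mu_k$ for both goods. If $\rho_{12}$ is close enough to $-1$, there is an equilibrium in which the buyer learns $v_1-v_2$.
\end{proposition}

\section{Conclusion}\label{sec:conclude}

In pure strategies, vertical learning does not depend on the correlation structure, the number of signals, or additivity. It follows because the seller pushes a positive mass of types to zero surplus and an optimal learner avoids being indifferent there. Once the buyer randomizes, the conclusion can be reversed. Our examples of this reversal use a negative correlation. We have not determined whether every mixed equilibrium is vertical when all correlations are nonnegative.

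\begin{thebibliography}{99}\small
\bibitem[Armstrong(1996)]{Armstrong} Armstrong, M. (1996): ``Multiproduct Nonlinear Pricing,'' \emph{Econometrica}, 64, 51--75.
\bibitem[Barelli et al.(2012)]{BBBK} Barelli, P., S. Basov, M. Bugarin, and I. King (2012): ``The Robustness of Exclusion in Multi-dimensional Screening,'' RCER Working Paper 576, University of Rochester.
\bibitem[Chen and Gui(2025)]{CG} Chen, Y.-C. and Z. Gui (2025): ``A Tale of Two Monopolies,'' arXiv:2506.06763.
\bibitem[Deb and Roesler(2024)]{DR} Deb, R. and A.-K. Roesler (2024): ``Multi-Dimensional Screening: Buyer-Optimal Learning and Informational Robustness,'' \emph{Review of Economic Studies}, 91, 2744--2770.
\bibitem[De Lara and Gossner(2019)]{DG} De Lara, M. and O. Gossner (2019): ``Payoffs-Beliefs Duality and the Value of Information,'' arXiv:1908.01633.
\bibitem[Figalli et al.(2011)]{FKM} Figalli, A., Y.-H. Kim, and R. J. McCann (2011): ``When Is Multidimensional Screening a Convex Program?'' \emph{Journal of Economic Theory}, 146, 454--478.
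\bibitem[Frick et al.(2026)]{FII} Frick, M., R. Iijima, and Y. Ishii (2026): ``Multidimensional Screening with Precise Seller Information,'' \emph{Econometrica}, 94, 35--70.
\bibitem[Glicksberg(1952)]{Glicksberg} Glicksberg, I. L. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.
\bibitem[Hart and Nisan(2025)]{HN25} Hart, S. and N. Nisan (2025): ``The Root of Revenue Continuity,'' arXiv:2507.15735.
\bibitem[Hart and Nisan(2026)]{HN26} Hart, S. and N. Nisan (2026): ``Existence of Optimal Mechanisms for Selling Multiple Goods: An Elementary Proof,'' arXiv:2601.01607.
\bibitem[Hart and Reny(2017)]{HR} Hart, S. and P. J. Reny (2017): ``The Better Half of Selling Separately,'' arXiv:1712.08973.
\bibitem[Myerson(1981)]{Myerson} Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
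\bibitem[Pernoud and Yang(2026)]{PY} Pernoud, A. and F. Yang (2026): ``Bundling against Learning,'' arXiv:2509.16396, version of September 2026 (first posted September 2025).
\bibitem[Ravid et al.(2022)]{RRS} Ravid, D., A.-K. Roesler, and B. Szentes (2022): ``Learning before Trading: On the Inefficiency of Ignoring Free Information,'' \emph{Journal of Political Economy}, 130, 346--387.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:nested}}

Given Theorem~\ref{thm:main}, part (i) follows PY's argument, using the virtual values of \citet{Myerson}. Part (ii) comes from Lemma~\ref{lem:buyer}.

By Theorem~\ref{thm:main}, the signal is informative and can be oriented so that all $\beta_k>0$. The density $f$ of $s$ is continuous, even, and nonincreasing in $|s|$. It is positive on $(-R,R)$ and tends to zero at $\pm R$. Put
\[\Psi(t)=t-\frac{1-F(t)}{f(t)},\qquad a_k=\frac{\mu_k-c_k}{\beta_k}>0.\]

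\paragraph{Cutoffs.} We claim that $a_k+\Psi$ is negative below some $s_k\in(-R,R)$ and positive above it. On $(-R,0]$ the function $\Psi$ is continuous and strictly increasing, and it tends to $-\infty$ at $-R$. If $R<\infty$, then $1-F(t)<(R-t)f(t)$ for $t\in[0,R)$, so $\Psi(t)>2t-R$ there.

Under (a), $\mu_k+\beta_kt\ge c_k$ on $(-R,R)$, so $R\le a_k<\infty$. Hence $a_k+\Psi>0$ on $[0,R)$, and the claim holds with $s_k<0$.

Under (b), $f$ is log-concave, being a marginal of a log-concave density. So $(1-F)/f$ is nonincreasing and $\Psi$ is strictly increasing. Also $\Psi$ is positive near $R$: by the bound above if $R<\infty$, and because $(1-F)/f$ is bounded on $[0,\infty)$ otherwise. The claim follows.

The derivative of $(a_k+t)(1-F(t))$ is $-f(t)(a_k+\Psi(t))$, so $s_k$ is its unique maximizer.

\paragraph{Nested bundling.} For any menu, let $\xi(s)\in[0,1]^K$ be the probabilities with which type $s$ receives the goods. By \eqref{eq:envelope}, $u(s)=\underline u+\int_{-R}^s\beta\cdot\xi(t)\,dt$ with $\underline u\ge0$. By Fubini's theorem, expected profit equals
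\[\sum_k\beta_k\,\E\big[(a_k+\Psi(s))\,\xi_k(s)\big]-\underline u .\]
This expression is maximized exactly when $\underline u=0$ and $\xi_k(s)=\one\{s>s_k\}$ almost surely. Selling each good separately at $p_k=\mu_k+\beta_ks_k$ attains the maximum. Hence, under every optimal menu, almost every type buys the bundle $\{k:s_k<s\}$ at the sum of the corresponding $p_k$.

The equilibrium menu therefore contains these finitely many nested bundles at these prices. Delete all other options except $(0,0)$. This changes neither player's payoff under the equilibrium signal, and it weakly lowers the buyer's payoff from every other signal. The result is an outcome-equivalent nested bundling equilibrium.

\paragraph{Weights.} Let $m(t)=\E[s\,\one\{s>t\}]$, which is positive on $(-R,R)$, and let $b=\E[\xi s]$, so that $b_k=m(s_k)$. By Lemma~\ref{lem:buyer}(i), $\Sigma b\beta^\top$ is symmetric. So $\Sigma b$ is a multiple of $\beta=\Sigma\alpha$, and $b$ is a multiple of $\alpha$. Since $\alpha\cdot\beta=1$, we get $\alpha=\kappa b$ with $\kappa=1/(b\cdot\beta)>0$.

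Tiers are ordered by the cutoffs $s_k$. Under (a) all cutoffs are negative, and $m'(t)=-tf(t)>0$ on $(-R,0)$. So the weights increase strictly across tiers. \qed

\subsection{Proof of Theorem~\ref{thm:mixed}}

\paragraph{Preliminaries.} Consider the additive case with zero costs and types in a compact set $\Theta\subset\R^K_+$. An optimal menu has no negative price. Indeed, if the lowest price were $-a<0$, the seller could raise all prices by $a$ and restore the option $(0,0)$, and every type would pay $a$ more.

Let $\mathcal U$ be the set of convex, nondecreasing functions $U:\R^K\to\R_+$ that vanish at $0$ and are $1$-Lipschitz in the $\ell^1$ norm. Every menu with nonnegative prices induces some $U\in\mathcal U$. Conversely, $U\in\mathcal U$ is induced by the menu $\{(x,p):p\ge U^*(y(x))\}$, where $U^*$ is the convex conjugate. The set $\mathcal U$ is convex, and it is compact under locally uniform convergence. Distributions $G$ on $\Theta$ carry the weak topology.

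\begin{lemma}\label{lem:closed}
The expected revenue of a menu with nonnegative prices depends only on its indirect utility $U$ and the type distribution $G$, and it is affine in $U$. The set of optimal $U\in\mathcal U$ is nonempty and convex, and it has a closed graph as a correspondence of $G$.
\end{lemma}

\begin{proof}
Let $p(\theta)$ be the payment of type $\theta$. For $t>0$ define
\[P_t(U,\theta)=\frac{U((1+t)\theta)-(1+t)U(\theta)}{t}.\]
Each of the types $\theta$ and $(1+t)\theta$ could take the other's option. These two incentive constraints give
\begin{equation}\label{eq:sandwich}
p(\theta)\le P_t(U,\theta)\le p((1+t)\theta).
\end{equation}
The menu is closed and ties go to the highest price, so $\limsup_{t\downarrow0}p((1+t)\theta)\le p(\theta)$. Hence $p(\theta)=\lim_{t\downarrow0}P_t(U,\theta)=\inf_{t>0}P_t(U,\theta)$.

Let $\Pi_t(U,G)=\int P_t(U,\theta)\,dG$, which is jointly continuous and linear in $U$. By bounded convergence, revenue is $\Pi(U,G)=\lim_{t\downarrow0}\Pi_t(U,G)=\inf_{t>0}\Pi_t(U,G)$. It is thus affine and upper semicontinuous in $U$, so its maximizers form a nonempty convex set.

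If all prices are divided by $1+t$, type $\theta$ pays $p((1+t)\theta)/(1+t)$. By \eqref{eq:sandwich}, it follows that $\Pi_t(U',G)\le(1+t)\max_U\Pi(U,G)$ for every $U'\in\mathcal U$. Now let $U_n$ be optimal for $G_n$, with $(U_n,G_n)\to(U,G)$. For any $U'$,
\begin{align*}
\Pi(U',G)\le\lim_n\Pi_t(U',G_n)&\le(1+t)\liminf_n\Pi(U_n,G_n)\\
&\le(1+t)\lim_n\Pi_t(U_n,G_n)=(1+t)\,\Pi_t(U,G).
\end{align*}
Letting $t\downarrow0$ shows that $U$ is optimal for $G$.
\end{proof}

\paragraph{Existence.} Identify a signal with its vector $\beta$ in the compact set
\[\mathcal E=\{T\zeta:|\zeta|=1\}\cup\{0\}.\]
The buyer's payoff $\E\,U(\mu+\beta s)$ is continuous in $(U,\beta)$ and linear in $U$. A mixed strategy $\nu\in\Delta(\mathcal E)$ induces a type distribution that is continuous in $\nu$. By Lemma~\ref{lem:closed}, the joint best-response correspondence on $\mathcal U\times\Delta(\mathcal E)$ has nonempty convex values and a closed graph. Such a correspondence on a compact convex subset of a locally convex Hausdorff space has a fixed point \citep{Glicksberg}. A fixed point is a mixed equilibrium.

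If the seller randomizes in a mixed equilibrium, replacing her random $U$ by its mean leaves both players' payoffs against every signal unchanged. This is because both payoffs are limits of uniformly bounded continuous linear functionals of $U$. We may therefore assume that she does not randomize.

\paragraph{Horizontal learning.} Suppose $\beta$ is not horizontal, and put $a=\beta_1/\sigma_1$ and $b=\beta_2/\sigma_2$, so that $ab\ge0$. The correlation matrix of $(v_1,v_2,s)$ has nonnegative determinant, which means $a^2-2\rho_{12}ab+b^2\le1-\rho_{12}^2$. When $\rho_{12}<0$ this gives
\begin{equation}\label{eq:cone}
|\beta_1|\le\sigma_1\sqrt{1-\rho_{12}^2}.
\end{equation}

In case (i) let $\bar\beta=(\sigma_1,0,\dots,0)$. In case (ii) label the goods so that $\sigma_1>\sigma_2$, and let $\bar\beta=(\sigma_1,-\sigma_2)$. In both cases $\one\cdot\bar\beta>0$.

Suppose the claim about mixed equilibria fails. Then there are covariance matrices $\Sigma_n\to\bar\beta\bar\beta^\top$, of the form in (i) or (ii), and mixed equilibria $(U_n,\nu_n)$ in which some non-horizontal $\beta_n$ is a best response. Since $T_n\to\bar\beta\bar\beta^\top/|\bar\beta|$, every limit of feasible vectors has the form $\tau\bar\beta$ with $|\tau|\le1$, and $\bar\beta$ itself is such a limit. Pass to a subsequence along which $U_n\to U$, $\nu_n$ converges, and $\beta_n\to\tau_0\bar\beta$. By \eqref{eq:cone}, $|\tau_0|<1$. By Lemma~\ref{lem:closed}, $U$ is optimal against the type
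\[\mu+\tau s\bar\beta,\]
where $\tau\in[-1,1]$ is random and independent of $s$.

Let $u(t)=U(\mu+t\bar\beta)$. Optimality of $\beta_n$ gives $\E\,u(\tau_0s)\ge\E\,u(s)$ in the limit. The function $e(t)=u(t)+u(-t)$ is convex and even, hence nondecreasing in $|t|$. As $s$ is symmetric, we must have $e(\tau_0s)=e(s)$ almost surely. A convex even function with equal values at $\tau_0t$ and $t$ is constant on $[-|t|,|t|]$. So $e$ is constant on $[-R,R]$, and $u$ is affine there.

Almost surely $|\tau s|<R$. The utility from the option $(x,p)$ chosen at $t=\tau s$ is an affine function of $t$ that lies below $u$ and touches it at an interior point. It therefore equals $u$ on all of $[-R,R]$. Evaluate it at $\underline\theta=\mu-R\bar\beta$, which is nonnegative as a limit of nonnegative types. Since $u(-R)\ge0$,
\[p\le y(x)\cdot\underline\theta\le\one\cdot\underline\theta .\]
So $U$ earns at most $\one\cdot\underline\theta$.

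Now offer only the grand bundle, at price $\one\cdot\underline\theta+\eps\,\one\cdot\bar\beta$ with $0<\eps<R$. It sells whenever $\tau s\ge-R+\eps$, which has probability at least $1-F(-R+\eps)$. This is $1-o(\eps)$, because $f$ is continuous and $f(-R)=0$. For small $\eps$ the offer earns more than $\one\cdot\underline\theta$, contradicting the optimality of $U$.

Thus every mixed equilibrium is horizontal with probability one. A pure equilibrium would then be horizontal, which Theorem~\ref{thm:main} rules out. \qed

\subsection{Proof of Proposition~\ref{prop:prior}}

\paragraph{Part (i).} Let $\mathbb P$ be the baseline prior, and let $\mathbb P_n\to\mathbb P$ in total variation. Normalize the weights to lie in the compact set $\{|\alpha|=1\}\cup\{0\}$. Let $\theta^\alpha$ be the affine function of $\alpha\cdot v$ that equals $\E[v\mid\alpha\cdot v]$ under $\mathbb P$. It is jointly continuous in $(\alpha,v)$, hence uniformly bounded for $v\in\Theta$. Let $\theta^\alpha_n$ be the posterior mean under $\mathbb P_n$. For each $k$ and each measurable $h$ with $|h|\le1$,
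\[\E_n\big[h(\alpha\cdot v)(\theta^\alpha_{n,k}-\theta^\alpha_k)\big]=(\E_n-\E)\big[h(\alpha\cdot v)(v_k-\theta^\alpha_k)\big].\]
The right side tends to zero uniformly in $h$ and $\alpha$. Taking $h$ to be the sign of $\theta^\alpha_{n,k}-\theta^\alpha_k$ gives $\E_n|\theta^\alpha_n-\theta^\alpha|\to0$ uniformly in $\alpha$. So whenever $\alpha_n\to\alpha$, the type distribution of $\alpha_n$ under $\mathbb P_n$ converges weakly to that of $\alpha$ under $\mathbb P$.

If the claim failed, there would be such priors $\mathbb P_n$ with equilibria $(\alpha_n,U_n)$ violating the conclusion. Pass to a limit $(\alpha,U)$. By Lemma~\ref{lem:closed} and continuity of $(U,G)\mapsto\int U\,dG$, it is an equilibrium under $\mathbb P$. By Theorem~\ref{thm:main}, its posterior means have positive variances and all correlations equal to one. First and second moments converge, which is a contradiction.

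\paragraph{Part (ii).} Let $t,a,b$ be independent and uniform on $[0,1]$, $[0,2]$ and $[-1,1]$ respectively. Put
\[v_1=3+t+at-b,\qquad v_2=2-t+b,\qquad v_3=t .\]
Then $v\ge0$, and $v$ has a density. Let the buyer learn $v_3$, so that his type is $\theta(t)=(3+2t,\,2-t,\,t)$. Let the seller offer $\{1,2\}$ at price $5$ and $\{1,2,3\}$ at price $11/2$.

Since $v_1+v_2=5+at\ge5$, a fully informed buyer would always buy, and would add good 3 when $v_3>1/2$. So learning $v_3$ is optimal.

For any menu, the envelope formula gives revenue
\[\E\big[\xi(t)\cdot(1+4t,\ 3-2t,\ 2t-1)\big]-u(0).\]
The proposed menu has $u(0)=0$ and maximizes the integrand pointwise, so it is optimal. Clearly $\operatorname{Corr}(\theta_2,\theta_3)=-1$. \qed

\subsection{Proof of Proposition~\ref{prop:cost}}

Write $\rho_{12}=-\cos2\psi$ with $\psi>0$ small. The informative signals correspond to the vectors
\[\beta(\varphi)=\big(\cos(\varphi-\psi),\,-\cos(\varphi+\psi)\big),\qquad|\varphi|\le\pi/2,\]
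and $\varphi=0$ is the signal $v_1-v_2$. Let $t^*>0$ maximize $t(1-F(t))$, where $F$ is the standard normal distribution function. Let the seller sell the goods separately at prices $\mu_k+t^*\cos\psi$.

\paragraph{The seller.} Against $\varphi=0$, this menu earns $2t^*(1-F(t^*))\cos\psi$. Under any menu, the profit from type $s$ is $su'(s)-u(s)$, and $|u'|\le\cos\psi$. For $s>0$ let $q(s)=\max\{u'(s),0\}$, which is nondecreasing. Since $u$ is convex and nonnegative,
\[su'(s)-u(s)\le sq(s)-\int_0^sq(t)\,dt=\int_{(0,s]}t\,dq(t)\]
for almost every $s>0$. These types therefore contribute at most
\[\int_{(0,\infty)}t(1-F(t))\,dq(t)\le t^*(1-F(t^*))\cos\psi .\]
The same bound holds for $s<0$, so the menu is optimal.

\paragraph{The buyer.} The uninformative signal yields zero. The signal $\varphi$ yields
\[W_\psi(\varphi)=H_\psi(\varphi-\psi)+H_\psi(\varphi+\psi),\qquad H_\psi(\omega)=\E\big[(s\cos\omega-t^*\cos\psi)_+\big],\]
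which is even in $\varphi$. For $l>0$, the derivative of $l\mapsto\E[(ls-t^*)_+]$ is $f(t^*/l)>0$. So $W_0$ has the unique maximizer $0$ on $[-\pi/2,\pi/2]$, and $W_0''(0)=-2f(t^*)<0$.

As $\psi\to0$, $W_\psi$ converges to $W_0$ uniformly, and in $C^2$ on a neighborhood of $0$. For small $\psi$, all maximizers of $W_\psi$ therefore lie in an interval around $0$ on which $W_\psi$ is strictly concave. Since $W_\psi$ is even, $\varphi=0$ is optimal. \qed

\end{document}
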